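# Form factor zeros and the hollow core of the kaon in strange hadronic matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact results for the electromagnetic form factors and transverse charge densities of a kaon in dense matter, described by the light-cone quark model with effective quark masses. A recent numerical study of strange matter reported suppressed form factors and a depleted core in the $\bar s$ density. For the wave function of that study, we prove that the core is hollow exactly when $m_u^*m_s^*$ lies below a threshold, and we bound this threshold. Hyperons are not required for the effect. We also show that the form factors have spacelike zeros and that their suppression in magnitude reverses at large momentum transfer. For every nodeless rotationally invariant wave function, by contrast, the form factors are positive and the densities are largest at the center, for all effective masses. Within a one-parameter family joining the two cases, an arbitrarily small anisotropy produces a hollow core as the light quark mass goes to zero.

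## 1. Introduction

Electromagnetic form factors (EMFFs) describe how the charge of a hadron is shared out in space among its quarks. Their two-dimensional Fourier transforms are the quark densities in impact parameter space [1, 2]. The EMC effect [3] showed that quark distributions respond to the surrounding matter. The kaon is a useful probe of this response, because its two constituents couple differently to nucleons and hyperons.

In-medium kaon structure has been calculated by combining the quark–meson coupling model with the Nambu–Jona-Lasinio (NJL) model [4] and with a light-front Bethe–Salpeter amplitude [5]. In Ref. [6], a rotationally invariant Gaussian wave function was used, and the EMFFs of charged mesons were found to fall faster at higher density. In Ref. [7], the light-cone quark model (LCQM) was joined to the chiral SU(3) quark mean field (CQMF) model for asymmetric nuclear matter. More recently, in-medium distribution amplitudes and parton distributions were studied in Ref. [8], and centrally peaked free-space kaon densities were obtained in the NJL model in Ref. [9].

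The closest work to ours is that of Kaur et al. [10], who extended the LCQM + CQMF approach to strange matter with the Brodsky–Huang–Lepage (BHL) wave function [11]. At selected baryon densities $\rho_B\le3\rho_0$, they found numerically that the EMFFs are suppressed. They also found that the $\bar s$ density, unlike the $u$ density, develops a central depletion. Their calculation leaves open when this hollow core forms, whether it survives a change of wave function, and whether the suppression holds at all momentum transfers.

In this work we answer these questions analytically. The medium enters only through two effective masses, so the results apply at any density, isospin asymmetry, strangeness fraction $f_s$ and temperature. To our knowledge, the threshold for the hollow core, its dependence on rotational invariance, and the condition for EMFF zeros have not been derived before.

Several ingredients have precedents. In the rotationally invariant case, our positivity argument uses the double spectral representation of Ref. [12], whose closed form also yields positivity. The exponential fall of the pion EMFF for Gaussian wave functions was derived in the instant form in Ref. [13]. Higher helicity components are known to lower the pion EMFF [14], and the role of the Jacobian in relating light-cone models was examined in Ref. [15]. Our comparison arguments use standard ideas from total positivity [16].

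Section 2 sets up the model and the comparison rules. Section 3 treats the EMFFs and then the charge densities, and Sec. 4 collects the conclusions.

## 2. Methodology

In the CQMF model, the effective masses are fixed by the scalar mean fields,

$$m_q^*=-g_{q\sigma}\sigma-g_{q\zeta}\zeta-g_{q\delta}I_3^q\delta+m_q^0 .\tag{1}$$

The parameters of Ref. [7] give $m_u=253$ MeV and $m_s=450$ MeV in free space. As in Ref. [10], the quarks are pointlike and the harmonic scale is $\beta=0.393$ GeV at all densities.

Let $m>0$ be the effective mass of the struck constituent and $\mu>0$ that of the spectator, and put $r=m/\mu$. For the $\bar s$ distributions, $m=m_s^*$ and $\mu=m_u^*$. With $x$ the struck momentum fraction and $y=1-x$, define

$$z=\frac1v=\frac xy=re^{\theta},\qquad l=ym+x\mu,\qquad \boldsymbol\kappa=\frac{\mathbf k_\perp}{\sqrt{xy}},$$

$$T=\frac{l^2}{xy}=m^2v+2m\mu+\frac{\mu^2}{v}=T_0\tau,\qquad T_0=4m\mu,\qquad \tau=\cosh^2\frac\theta2 .\tag{2}$$

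The invariant mass $M_0$ of the pair satisfies $t\equiv M_0^2-(m-\mu)^2=\kappa^2+T$. The Melosh spin amplitudes [11] are $\pm l/\sqrt{2(\mathbf k_\perp^2+l^2)}$ for $L_z=0$ and $-(k^1\pm ik^2)/\sqrt{2(\mathbf k_\perp^2+l^2)}$ for $L_z=\pm1$.

We take the momentum space wave function to be

$$\varphi=(xy)^{(\epsilon-1)/2}\sqrt t\,h(t),\qquad -1\le\epsilon\le1,\tag{3}$$

with $\int dx\,d^2\mathbf k_\perp\,\varphi^2=16\pi^3$. Throughout, $h$ is *nodeless*: it is continuous and positive for $t\ge T_0$ and falls faster than any power. It may depend on the masses. The BHL function of Ref. [10] is

$$\epsilon=1,\qquad h=\frac{\mathcal A}{\sqrt t}\exp\left[-\frac{M_0^2+(m^2-\mu^2)^2/M_0^2}{8\beta^2}\right].\tag{4}$$

In the Poincaré invariant two-body construction [6, 17], one has $\varphi\propto\sqrt{\partial k_z/\partial x}\,R(\mathbf k)$, where $R$ is the rest-frame wave function and

$$\frac{\partial k_z}{\partial x}=\frac{M_0}{4xy}\left[1-\frac{(m^2-\mu^2)^2}{M_0^4}\right].$$

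Equation (3) therefore makes $R$ equal to $(xy)^{\epsilon/2}$ times a function of $|\mathbf k|$. In terms of the constituent energies, $xy=(E_m+k_z)(E_\mu-k_z)/M_0^2$, which depends on the direction of $\mathbf k$. Thus $\epsilon=0$ describes the rotationally invariant $S$ waves, and $\epsilon$ measures the anisotropy.

Using $dx\,d^2\mathbf k_\perp=(xy)^2d\theta\,d^2\kappa$, the overlap formula for the EMFF of one flavor [Eq. (14) of Ref. [10]] becomes

$$F(Q^2)=\frac1{16\pi^3}\int d\theta\,(xy)^{1+\epsilon}\int d^2\kappa\left(\kappa^2+T-\frac{vQ^2}4\right)h(t_+)h(t_-),\tag{5}$$

where $t_\pm=T+(\boldsymbol\kappa\pm\sqrt v\,\mathbf Q/2)^2$. By the convolution theorem, the charge density is

$$\rho(b)=\int_0^\infty\frac{Q\,dQ}{2\pi}J_0(bQ)F(Q^2)=\frac1{64\pi^3}\int d\theta\,z(xy)^{1+\epsilon}\Big[T\tilde h^2+(\partial_\xi\tilde h)^2\Big]_{\xi=\sqrt z\,b},\tag{6}$$

with $\tilde h=\int_T^\infty dt\,h(t)J_0(\xi\sqrt{t-T})$. The two terms come from $L_z=0$ and $L_z=\pm1$, respectively. We now introduce

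$$H_1(T)=\int_T^\infty h\,dt,\qquad H_2(T)=\int_T^\infty(t-T)h\,dt,\qquad \Psi(T)=TH_2^2 .$$

Since $\tilde h=H_1-\xi^2H_2/4+O(\xi^4)$, we obtain $\rho(b)=\rho(0)+\mathcal Cb^2+O(b^4)$, where

$$\mathcal C=\frac1{256\pi^3}\int d\theta\,z^{1-\epsilon}x^{2+2\epsilon}\,\Psi'(T),\qquad \Psi'=H_2^2-2TH_1H_2 .\tag{7}$$

We call the density *hollow* if $\mathcal C>0$, in which case $b=0$ is a strict local minimum. Only the $L_z=\pm1$ components contribute positively to $\mathcal C$. The two helicity contributions combine into a total derivative, and the analysis below rests on this fact.

For $\epsilon=1$, we fold the integral onto $\theta>0$. Then $\mathcal C$ has the sign of $I_{W_r}[G]$, where

$$I_W[G]=\int_0^\infty d\theta\,W(\theta)\,G'(\tau),\qquad G(\tau)=\frac{\Psi(T_0\tau)}{\Psi(T_0)},$$

$$W_r=x_+^4+x_-^4,\qquad x_\pm=\frac r{r+e^{\mp\theta}} .\tag{8}$$

For the BHL function,

$$-\partial_\tau\ln h(T_0\tau)=\frac1{2\tau}+\lambda\left[1-\frac{d(1+d)}{(\tau+d)^2}\right],\qquad \lambda=\frac{m\mu}{2\beta^2},\quad d=\frac{(r-1)^2}{4r}.\tag{9}$$

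We denote the corresponding $G$ by $G_{\lambda,d}$. The square bracket increases with $\tau$, decreases with $d$, and is at least $1/(1+d)$. A pure exponential $h\propto e^{-X\tau}$ gives $G_X=\tau e^{-2X(\tau-1)}$. Three comparison rules control the sign of $I_W[G]$.

**(A)** *Lowering $-\partial_\tau\ln h$ pointwise raises $G$ pointwise. In particular, for $\tau>1$, $G_{\lambda,d}$ decreases strictly with $\lambda$ and increases with $d$.*

The ratio $H_2(T_0\tau)/H_2(T_0)$ is the mean of the nondecreasing function $\max(\tau'-\tau,0)/(\tau'-1)$ with weight $(\tau'-1)h(T_0\tau')\,d\tau'$ on $\tau'>1$. Multiplying this weight by an increasing factor raises the mean.

**(B)** *If $r\ge1$ and $G\ge\tilde G$, then $I_{W_r}[G]\ge I_{W_r}[\tilde G]$, strictly unless $G=\tilde G$.*

Set $\nu=x_-/x_+=(r+e^{-\theta})/(r+e^\theta)$. Differentiation gives

$$\partial_\theta\ln W_r=\frac{4\,(1-\nu^5e^{2\theta})}{(1+re^\theta)(1+\nu^4)} .\tag{10}$$

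For $r\ge1$ this is at most $4/(1+e^\theta)$, which is less than $\coth\theta$ because $(e^\theta-2)^2+1>0$. Hence $\omega(\tau)=2W_r/\sinh\theta$ is strictly decreasing. Integration by parts gives

$$I_{W_r}[G]=\int_1^\infty\omega\,G'\,d\tau=\int_1^\infty(-\omega')(G-1)\,d\tau,$$

which proves the rule. The boundary terms vanish because $\omega\,(G-1)=O(\sqrt{\tau-1})$ near $\tau=1$ and $\omega\to0$ at infinity.

**(C)** *Let $G$ be $G_{\lambda,d}$ or $G_X$, and let $W,\tilde W$ be positive weights with $W/\tilde W$ nonincreasing. Then $I_{\tilde W}[G]\ge0$ implies $I_W[G]\ge0$, and likewise with strict inequalities.*

By Eq. (9), $-t\,h'/h$ increases with $t$, and the same is true for the exponential. The quantity $H_2/(TH_1)$ is the mean of $\alpha-1$ with weight $h(T\alpha)\,d\alpha$ on $\alpha>1$. Raising $T$ multiplies this weight by a decreasing function of $\alpha$, so the mean decreases. By Eq. (7), $G'$ changes sign at most once, from positive to negative.

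If $I_{\tilde W}[G]\ge0$, such a change occurs at some $\tau_*$, since $G(\infty)=0$. Let $q_*$ be the value of $W/\tilde W$ there. Then $(W-q_*\tilde W)G'\ge0$, so $I_W\ge q_*I_{\tilde W}$. This argument needs only $W/\tilde W\ge q_*$ before $\tau_*$ and $W/\tilde W\le q_*$ after it.

To apply (C), note that at $r=4$,

$$-\partial_\theta\ln\nu=\frac{2+8\cosh\theta}{17+8\cosh\theta}\ge\frac25 .$$

Since $\nu$ increases with $r$, the numerator of Eq. (10) is nonnegative for $r\le4$. As $r$ grows, this numerator decreases and the denominator increases. Therefore

$$W_r\ \text{is nondecreasing and}\ W_{r'}/W_r\ \text{is nonincreasing in}\ \theta,\qquad 0<r\le4,\quad r'\ge r.\tag{11}$$

Finally, we need three explicit integrals. We have $G_X'=e^X(1-2X\tau)e^{-X\cosh\theta}$ and $W_1=1-1/\tau+1/(8\tau^2)$. The moments $Z_n=\int_0^\infty\tau^{-n}e^{-X\cosh\theta}d\theta$ are given by modified Bessel functions of $X$:

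$$Z_{-1}=\tfrac12(K_0+K_1),\quad Z_0=K_0,\quad Z_1=2X(K_1-K_0),\quad Z_2=\tfrac43X(K_1-Z_1).$$

The last two follow by parts, using the primitives $2\tanh(\theta/2)$ of $\tau^{-1}$ and $\frac23(2+1/\tau)\tanh(\theta/2)$ of $\tau^{-2}$. Table 1 lists the resulting integrals.

| $W$ | $e^{-X}I_W[G_X]$ | $X$ | $K_0(X)$ | $K_1(X)$ | Value |
|---|---|---|---|---|---|
| $W_1$ | $K_0+\frac X6K_1-(3X+\frac56X^2)(K_1-K_0)$ | 0.19 | 1.8018 | 5.0456 | $+0.015$ |
| $1-\frac1{4\tau}$ | $K_0-\frac32XK_1$ | 0.29 | 1.4036 | 3.1755 | $+0.022$ |
| $1$ | $(1-X)K_0-XK_1$ | 1/3 | 1.2766 | 2.7085 | $-0.052$ |

*Table 1: Comparison integrals. Only the signs in the last column are used.*

## 3. Results and discussion

We begin with the sign of the EMFFs.

**Result 1.** *For $-1\le\epsilon\le0$, any nodeless $h$ and any positive masses, $F(Q^2)>0$ at all spacelike momentum transfers.*

For $Q>0$ and fixed $v$, we change variables from $\boldsymbol\kappa$ to $(t_+,t_-)$ in Eq. (5) and put $S=t_++t_-$. Summing the two preimages gives $d^2\kappa=dt_+dt_-/\sqrt D$, where

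$$D=4v|\boldsymbol\kappa\times\mathbf Q|^2=-Q^2(Q^2+4m^2)v^2+2Q^2(S-4m\mu)v-4\mu^2Q^2-(t_+-t_-)^2 .$$

Hence

$$F=\frac1{32\pi^3}\int dt_+dt_-\,h(t_+)h(t_-)\int_{D>0}\frac{dv}{\sqrt D}\,f(v)\,(S-Q^2v),\qquad f(v)=\frac{v^\epsilon}{(1+v)^{2+2\epsilon}} .\tag{12}$$

The quadratic $D$ is symmetric about $\bar v=(S-4m\mu)/(Q^2+4m^2)>0$ and is negative at $v=0$. The set $D>0$, when nonempty, is thus an interval of positive $v$ centered at $\bar v$. We write

$$S-Q^2v=Q^2(\bar v-v)+\frac{4m(mS+\mu Q^2)}{Q^2+4m^2}.$$

For $-1\le\epsilon\le0$, the function $f$ is nonincreasing. Pairing $v$ with $2\bar v-v$ shows that the first term has a nonnegative integral. The second term is positive, which proves Result 1.

The BHL function lies outside this range of $\epsilon$. Its behavior follows from the next result.

**Result 2.** *Let $h=p(t)e^{-t/(8\beta^2)}$ with $p>0$ and $tp'/p$ bounded. Then, as $Q\to\infty$,*

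$$F=\frac{\sqrt2\,\beta^3}{\pi^{3/2}}\left(\frac{2\mu}Q\right)^{1+\epsilon}\frac{p(\mu Q)^2}{\sqrt{\mu Q}}\;e^{-\mu(Q+2m)/(4\beta^2)}\left[m\mu-2\epsilon\beta^2+o(1)\right].\tag{13}$$

The hypothesis covers both Eq. (4) and the Gaussian of Ref. [6]. To derive Eq. (13), put $M^2=m^2+Q^2/4$ and $v=(\mu/M)e^w$. Then

$$\bar t\equiv\tfrac12(t_++t_-)=\kappa^2+2m\mu+2\mu M\cosh w,$$

and the bracket in Eq. (5) equals $\kappa^2+2m\mu+2m^2v-\partial_w\bar t$. The exponential factor is $e^{-\bar t/(4\beta^2)}$, so the last term can be integrated by parts in $w$. This replaces the bracket exactly by

$$\kappa^2+2m\mu+2m^2v-4\beta^2\Big[(1+\epsilon)(x-y)+\partial_w\ln\big(p(t_+)p(t_-)\big)\Big].\tag{14}$$

In units of $\beta$, consider the region $\kappa\le Q^{1/8}$, $|w|\le Q^{-3/8}$. All nonexponential factors are bounded by powers of $Q$, $1+\kappa$ and $e^{|w|}$. The complement of this region is therefore suppressed by $O(e^{-c_0Q^{1/4}})$, for some $c_0>0$, relative to the prefactor in Eq. (13).

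Inside the region, $xy\simeq v\simeq2\mu/Q$, $t_\pm=\mu Q+O(Q^{5/8})$ and $\partial_wt_\pm=O(Q^{5/8})$. Thus $p(t_\pm)/p(\mu Q)\to1$ uniformly, and Eq. (14) becomes $\kappa^2+2m\mu-4\beta^2(1+\epsilon)+o(1)$. The Gaussian integral over $\boldsymbol\kappa$ gives $4\pi\beta^2$, with $\langle\kappa^2\rangle=4\beta^2$, and that over $w$ gives $\beta\sqrt{8\pi/(\mu Q)}$. Together these yield Eq. (13).

Equation (13) has two consequences for the kaon. First, the free-space masses give $m_um_s=0.74\beta^2<2\beta^2$, and lowering the masses preserves this inequality. Both BHL flavor form factors are then negative at large $Q$. Since $F(0)=1$, **each has a spacelike zero**. The same holds for $F_{K^+}=\frac23F^u+\frac13F^{\bar s}$. The quantity $|F|^2$ plotted in Ref. [10] does not display this sign.

Second, for either Gaussian model,

$$\ln\left|\frac{F^{\bar s}_{\rm medium}}{F^{\bar s}_{\rm free}}\right|=\frac{(m_u-m_u^*)\,Q}{4\beta^2}+O(\ln Q),\tag{15}$$

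and the same relation holds for $F^u$ with $m_s-m_s^*$. Whenever the spectator mass is lowered, the suppression of $|F|$ therefore **turns into an enhancement** at large $Q$. The suppression reported in Refs. [6, 10] can hold for the charged kaon only over a bounded range of $Q^2$.

We now turn to the charge densities, starting with the wave function of Ref. [10].

**Result 3.** *For the BHL function and each $r=m_s^*/m_u^*\ge1$, there is a unique number $c(r)$ such that*

$$\rho^{\bar s}\ \text{is hollow}\iff m_u^*m_s^*<c(r)\,\beta^2,\tag{16}$$

*with $\mathcal C<0$ above the threshold. The function $c$ is nondecreasing on $[1,4]$ and satisfies*

$$\tfrac14<c(r)<\tfrac23\quad(1\le r\le4),\qquad c(r)>\tfrac25\quad(r\ge4).\tag{17}$$

*The $u$ density can be hollow only if the $\bar s$ density is.*

By (A) and (B), the continuous function $J_r(\lambda)=I_{W_r}[G_{\lambda,d}]$ decreases strictly with $\lambda$. For $\lambda\ge(1+d)/2$, Eq. (9) and (A) give $G_{\lambda,d}\le G_{1/2}$. Since $G_{1/2}'<0$ for $\tau>1$, rule (B) gives $J_r(\lambda)<0$ there.

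For a lower bound, note that $h$ is log-convex at $d=0$. So is $H_2(T)=\int_0^\infty t'h(T+t')\,dt'$, being a positive superposition of log-convex functions. The tangent to $\ln H_2$ at $T_0$ then gives $G_{\lambda,d}\ge G_{\lambda,0}\ge G_X$ for all $X\ge\gamma(\lambda)$, where

$$\gamma(\lambda)=\frac{T_0H_1(T_0)}{H_2(T_0)}\bigg|_{d=0}=\frac{\lambda E}{(\frac12-\lambda)E+\sqrt\lambda\,e^{-\lambda}},\qquad E=\sqrt\pi\,\mathrm{erfc}\sqrt\lambda .\tag{18}$$

At $\lambda=1/8$, we have $E=1.09374$ and $\gamma=0.1893<0.19$. The first row of Table 1, together with (C), Eq. (11) and (B), gives $J_r(1/8)>0$ for all $r\ge1$. Thus $J_r$ has exactly one zero $\lambda_c$, and Eq. (16) holds with $c=2\lambda_c>1/4$.

Next let $1\le r\le4$ and $r'\ge r$, so that $d'\ge d$. At $\lambda=\lambda_c(r)$, rule (C) and Eq. (11) give $I_{W_{r'}}[G_{\lambda,d}]\ge0$. Rules (A) and (B) then give $J_{r'}(\lambda)\ge0$. Hence

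$$c(r')\ge c(r),\qquad 1\le r\le4,\quad r'\ge r.\tag{19}$$

For the upper bound, take $\lambda=1/3$ and $1\le r\le4$, so that $d\le9/16$. Since $(\tau+d)^2\ge4\tau d$, the right side of Eq. (9) is at least $\lambda$, and $G_{\lambda,d}\le G_{1/3}$. The last row of Table 1 is negative and $1/W_r$ is nonincreasing, so (C) forces $I_{W_r}[G_{1/3}]<0$. Rule (B) gives $J_r(1/3)<0$, that is, $c(r)<2/3$.

For the bound at $r=4$, put $\chi=1/(9+16\tau)\in(0,1/25]$. Then $x_+x_-=16\chi$ and $x_++x_-=1+15\chi$, which give

$$W_4=1-4\chi-58\chi^2-900\chi^3+50625\chi^4,$$

$$\frac{W_4}{1-1/(4\tau)}=1+\frac{\chi^2P(\chi)}{1-13\chi},\qquad P=-22-378\chi+58725\chi^2-455625\chi^3 .$$

The cubic $P$ is convex on $[0,1/25]$ and negative at zero. The ratio is therefore below one up to the single root of $P$ in this interval, and increases with $\chi$ beyond it. The sign change of $G_{0.29}'$ occurs at $\tau_*=1/0.58$, where $\chi=0.02733$ and $P=2.2>0$. The ratio thus meets the weaker condition stated in the proof of (C), and the second row of Table 1 gives $I_{W_4}[G_{0.29}]>0$.

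At $\lambda=1/5$, Eq. (18) gives $E=0.93424$ and $\gamma=0.2891<0.29$. Hence $J_4(1/5)>0$ and $c(4)>2/5$. Equation (19) extends this bound to all $r\ge4$.

Finally, exchanging the flavors sends $r$ to $1/r$ and leaves $G_{\lambda,d}$ unchanged. By Eq. (11), $W_r/W_{1/r}$ is nonincreasing, so (C) proves the last assertion of Result 3.

Result 3 gives a single critical light quark mass. Fix $m_s^*\le\sqrt{8/5}\,\beta=497$ MeV. For $r\ge4$, we have $m_u^*m_s^*\le\frac25\beta^2$, and the core is hollow. For $1\le r\le4$, the difference $m_u^*m_s^*-c(r)\beta^2$ increases strictly with $m_u^*$. Once the hollow core has formed, it therefore persists as $m_u^*$ decreases. Using $c>1/4$ when $m_s^*\le\beta$, and $r\ge4$ otherwise, we also obtain

$$m_u^*\le\frac\beta4\simeq98\ \text{MeV},\quad m_u^*\le m_s^*\le497\ \text{MeV}\quad\Longrightarrow\quad\rho^{\bar s}\ \text{is hollow}.\tag{20}$$

In free space, $r=1.78$ and $m_um_s=0.74\beta^2>\frac23\beta^2$, so neither flavor is hollow, in agreement with Ref. [10]. In symmetric nuclear matter at $3\rho_0$ and zero temperature, the CQMF light and strange masses fall by about 71% and 15% [18]. This corresponds to $m_u^*\simeq73$ MeV and $m_s^*\simeq384$ MeV, well inside the range of Eq. (20). The hollow core is thus already present at $f_s=0$. Equation (20) guarantees it in any medium that lowers $m_u$ by 62% or more and keeps $m_s^*$ in the stated range.

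It remains to identify the property of the wave function that is responsible. To take the limit $\mu\to0$ at fixed $m$, we extend $h$ by zero below $T_0$. We assume that $h$ converges pointwise to a positive limit and that $h\le C_nt^{-1/2}(1+t)^{-n}$ for every $n$, uniformly in $\mu$. Both Gaussian models satisfy these conditions. Let $\bar H_2$ be the limit of $H_2$, and put $B=\bar H_2(0)>0$.

**Result 4.** *For $-1\le\epsilon\le0$, any nodeless $h$ and any positive masses, $\rho(b)<\rho(0)$ for all $b>0$. For $0<\epsilon\le1$ and any $h$ satisfying the conditions above, the density is hollow at sufficiently small $\mu$. More precisely, as $\mu\to0$,*

$$128\pi^3\,\mathcal C\simeq\begin{cases}-B^2\,m/\mu,&\epsilon=0,\\[3pt] \dfrac\epsilon2\,\mu^{2\epsilon-2}\displaystyle\int_0^\infty t^{-\epsilon}\bar H_2(t)^2\,dt,&0<\epsilon<1,\\[8pt] +B^2\ln(m/\mu),&\epsilon=1.\end{cases}\tag{21}$$

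The first assertion follows from Result 1, since

$$\rho(0)-\rho(b)=\int_0^\infty\frac{Q\,dQ}{2\pi}\,[1-J_0(bQ)]\,F(Q^2)>0 .$$

For Eq. (21), dominated convergence shows that $H_1$ and $H_2$ converge uniformly. Moreover, $|\Psi'|\le C(1+T)^{-2}$ and $|\Psi'-B^2|\le CT+o(1)$, with $C$ independent of $\mu$.

For $0<\epsilon<1$, substitute $t=\mu^2z$ in Eq. (7). Then $T\ge t$, while $T\to t$ and $x\to1$ at fixed $t$. Dominated convergence and an integration by parts give

$$256\pi^3\mu^{2-2\epsilon}\,\mathcal C\to\int_0^\infty t^{-\epsilon}(t\bar H_2^2)'\,dt=\epsilon\int_0^\infty t^{-\epsilon}\bar H_2^2\,dt .$$

For $\epsilon=1$, the ranges $z<1$ and $z>r^2$ contribute $O(1)$. On $1<z<r^2$, both $\int T\,d\theta$ and $\int(1-x^4)\,d\theta$ remain bounded. This interval has length $2\ln r$ in $\theta$, so it contributes $2B^2\ln r\,[1+o(1)]$.

For $\epsilon=0$, write $zx^2=z-x(1+x)$. The same splitting shows that the second term contributes $O(\ln r)$. Since $dT=2m\mu\sinh\theta\,d\theta$, the first term gives

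$$2r\int_0^\infty(\sinh\theta+e^{-\theta})\Psi'\,d\theta=2r\left[-\frac{\Psi(T_0)}{2m\mu}+B^2+o(1)\right]=-2r\,[B^2+o(1)].$$

This completes the derivation of Eq. (21).

Rotational invariance is therefore the exact boundary between the two behaviors within the family (3). The Gaussians of Refs. [6] and [10] differ in form only by the Jacobian factor, yet they respond in opposite ways as $m_u^*\to0$. With the Jacobian, the central peak of the $\bar s$ density sharpens, with curvature proportional to $-m_s^*/m_u^*$. Without it, the curvature grows as $+\ln(m_s^*/m_u^*)$. No change of radial shape or of $\beta$ in the medium can make a nodeless $S$ wave hollow.

These results concern the valence overlap with pointlike quarks. Hard gluon exchange dominates the physical EMFF at asymptotic $Q^2$ [19], so Eqs. (13) and (15) describe the models and are not predictions for that regime. In a field theory with higher Fock states, the valence component also need not have $\epsilon=0$. We have not located the EMFF zeros, and $c(r)$, although fixed by $J_r(c/2)=0$, has only been bounded.

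## 4. Summary

We have studied the kaon EMFFs and charge densities analytically as functions of the effective quark masses. For the BHL wave function, the hollow $\bar s$ core seen numerically in Ref. [10] forms at a unique threshold, $m_u^*m_s^*=c(r)\beta^2$. It is absent in free space, is guaranteed under the conditions of Eq. (20), and does not require strange matter. The $u$ density cannot become hollow first. In the same model, both flavor EMFFs have spacelike zeros, and their suppression in magnitude reverses at large $Q^2$.

Both the zeros and the hollow core disappear when the wave function is made rotationally invariant. For every nodeless $S$ wave and all effective masses, the EMFFs are positive and the charge densities have their global maximum at the center. In that case, chiral symmetry restoration in the light sector sharpens the core of the $\bar s$ distribution.
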